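\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CB}{\mathscr{C}}
\newcommand{\PC}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diam}{diam}

\title{Finite Sublattices of Lattices of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
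We prove that a finite lattice admits an injective homomorphism into the lattice of convex bodies of some $\E^d$ if and only if it is join-semidistributive. Rational polytopes suffice. This solves a problem posed by F.~Wehrung and M.~V.~Semenova in 2004. The same construction embeds every finite lattice into the lattice of polyhedral cones of some $\E^d$. As applications we determine all universal laws that intersections and convex hulls obey in every dimension, and the finite sublattices of lattices of convex functions.

\medskip\noindent MSC2020 52A20, 06B15, 52B11
\end{abstract}

\section{Introduction}

Homomorphisms between lattices of convex sets have mostly been studied in order to show that there are few of them. P.~M.~Gruber \cite{Gr} determined the endomorphisms of the lattice of convex bodies of $\E^d$. There are corresponding results, leading to characterisations of duality, for bodies with the origin in their interior \cite{BS}, for closed convex cones \cite{Sch} and for closed convex sets \cite{Sl}. Allgaier and Weisshaupt \cite{AW} took up Gruber's question about targets of higher dimension and described the homomorphisms from the convex bodies of $\E^d$ to those of $\E^{d+1}$ for $d\geq3$. In all these papers the domain is a full lattice of convex sets, and the conclusion is rigidity.

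Here we leave both the domain and the dimension of the target free, and ask which finite lattices can be mapped injectively into a lattice of convex bodies. More generally, we ask which finite systems of relations $A\cap B=C$ and $\conv(A\cup B)=C$ can be realised by distinct convex bodies. In a fixed dimension the theorems of Carath\'eodory and Helly impose lattice identities, see \cite{Hu} and \cite{Be}. A restriction known to persist in all dimensions is the \emph{join-semidistributive law}
\begin{equation}\label{SD}
a\vee b=a\vee c\quad\Longrightarrow\quad a\vee b=a\vee(b\wedge c).
\end{equation}
It holds because an extreme point of $\conv(A\cup B)=\conv(A\cup C)$ lies in $A$ or in $B\cap C$. With $\mathbf K(\Q^n)$ the lattice of convex polytopes of $\Q^n$, Wehrung and Semenova \cite[Problem~1]{WS} asked:
\begin{quote}
`Is it the case that every finite join-semidistributive lattice can be embedded into $\mathbf K(\Q^n)$, for some natural number $n$?'
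\end{quote}

They embedded every lattice into the lattice of convex subsets of a vector space, in general of infinite dimension. Finite dimension was reached for the finite \emph{lower bounded} lattices, see also \cite{Ad}. This class already misses the lattice of intervals of a four-element chain. More is known for \emph{relatively} convex sets $C\cap\Omega$, with $C$ convex and $\Omega\subseteq\E^d$ fixed. By \cite{AGT} and the theorem of Kashiwabara, Nakamura and Okamoto \cite{KNO} (see also \cite{RR}), they represent every finite join-semidistributive lattice with $\Omega$ finite. By \cite{Be} and the theorem of Pudl\'ak and T\r{u}ma \cite{PT}, they represent every finite lattice with $\Omega$ a union of lines. In such representations two convex hulls may overlap freely outside $\Omega$, so their actual intersection is not controlled.

Our main result, Theorem \ref{main}, answers the question affirmatively: \emph{the finite sublattices of lattices of convex bodies are exactly the finite join-semidistributive lattices.} Its companion, Theorem \ref{cones}, states that \emph{every finite lattice is a lattice of polyhedral cones}. Its proof does not use \cite{PT}. Both theorems extend to finite parts of infinite lattices. Consequently every universal statement about intersections and convex hulls of convex bodies that is true in all dimensions follows from \eqref{SD} and the lattice axioms (Theorem \ref{laws}).

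A point of the body assigned to $p\vee q$ has to split into points of the bodies assigned to $p$ and $q$. In \cite{WS} these points are created in new dimensions and are split in their turn, a process that need not stop. We keep the idea of splitting, but reuse finitely many coordinates and record the splittings as a flow in a finite network. One vector is then represented by many flows, and the task is to exclude unwanted intersections. Two devices achieve this. First, a splitting of $p\vee q$ is recorded once for every lattice element $k\ngeq p\vee q$, and within the body assigned to $k$ this record cannot be cancelled. Secondly, the nodes remember in which order the lattice elements were last split. (This kind of memory is the latest appearance record of automata theory \cite{GH}.) Together they allow us to cut two flows that represent the same vector and to glue the parts. The law \eqref{SD} is needed only to make the resulting sets bounded.

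We write $\CB(\E^d)$ for the lattice of compact convex subsets of the Euclidean space $\E^d$, the empty set included, with $A\wedge B=A\cap B$ and $A\vee B=\conv(A\cup B)$. We write $\PC(\E^d)$ for the lattice of polyhedral convex cones with apex $0$ under the same operations, so that here $A\vee B=A+B$. An \emph{embedding} is an injective lattice homomorphism. A polytope or cone is \emph{rational} if it is generated by finitely many rational points.

\begin{remark}
Section \ref{prelim} contains the lattice theory that we need, and Section \ref{flows} the construction. In Section \ref{sec-main} the two theorems are stated and reduced to two lemmas, which are proved in Sections \ref{sec-join} and \ref{sec-meet}. Section \ref{appl} contains the applications. The appendices mark the limits of the theorems. In particular they give short negative answers to the remaining Problems 2, 3 and 4 of \cite{WS}.
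\end{remark}

\section{Preliminaries}\label{prelim}

\begin{definition}
A \emph{configuration} in a lattice $L$ is a finite non-empty set $M\subseteq L$ closed under $\wedge$. A \emph{partial embedding} of $M$ into a lattice $K$ is an injective map $\Phi:M\to K$ such that for all $a,b\in M$
\[
\Phi(a\wedge b)=\Phi(a)\wedge\Phi(b),\qquad\text{and}\qquad
\Phi(a\vee b)=\Phi(a)\vee\Phi(b)\ \text{ if }a\vee b\in M.
\]
Joins of elements of $M$ are always formed in $L$. For $M=L$ a partial embedding is an embedding.
\end{definition}

\begin{definition}
A \emph{selector} on a configuration $M$ assigns to all $m,p,q\in M$ with $p\vee q\in M$ and $p\vee q\nleq m$ an element $\rho_m(p,q)\in M$ such that
\[
\rho_m(p,q)\nleq m,\qquad\text{and}\qquad \rho_m(p,q)\leq p\ \text{ or }\ \rho_m(p,q)\leq q.
\]
It is \emph{monotone} if for every $m\in M$ there is a linear order $\preceq_m$ on $M$ such that, whenever $\rho_m(p,q)$ is defined,
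\[
x\preceq_m\rho_m(p,q)\quad\text{for all }x\in M\text{ with }x\leq p\vee q.
\]
\end{definition}

\begin{remark}
The next proof is a variant of the standard labelling of covers in join-semidistributive lattices, cf.\ \cite{FJN} and \cite{AGT}. The orders $\preceq_m$ play the role of the compatible orders of a convex geometry \cite{EJ}, which are also used in \cite{RR}.
\end{remark}

\begin{proposition}\label{selector}
Every configuration $M$ in a lattice $L$ has a selector. If $L$ is join-semidistributive, then $M$ has a monotone selector.
\end{proposition}

\begin{proof}
If $p\vee q\nleq m$, then one of $p,q$ is not below $m$ and can serve as $\rho_m(p,q)$.

Now assume \eqref{SD} and fix $m\in M$. Let $S$ be the finite set of joins of non-empty subsets of $M$, and let $m=z_0<z_1<\dots<z_l=\bigvee M$ be a chain that cannot be refined in $S$. The \emph{level} of $x\in M$ is the least $i$ with $x\leq z_i$. If $x$ has level $i\geq1$, then $z_{i-1}\vee x\in S$ and $z_{i-1}<z_{i-1}\vee x\leq z_i$, so $z_{i-1}\vee x=z_i$. If $y\in M$ has the same level, \eqref{SD} gives $z_{i-1}\vee(x\wedge y)=z_i$, so $x\wedge y$ has level $i$ too. Hence each non-empty level $i\geq 1$ has a least element $j_i\in M$.

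Let $\preceq_m$ arrange $M$ by increasing level, with $j_i$ placed last within level $i$. Put $\rho_m(p,q):=j_i$, where $i\geq1$ is the level of $p\vee q$. Then $j_i\nleq m$. One of $p,q$ has level $i$ and therefore lies above $j_i$. Finally every $x\in M$ below $p\vee q$ has level at most $i$, so $x\preceq_m j_i$.
\end{proof}

\section{Flows and elementary facts}\label{flows}

\begin{notation}
Fix a configuration $M$ with $n\geq2$ elements and a selector $\rho$ on it, and put $\eps:=1/(2n^2)$. A \emph{list} is an arrangement of the elements of $M$ in a row, each occurring once. For $c\in M$ and a list $h$, let $c\cdot h$ be the list obtained from $h$ by moving $c$ to the front.
\end{notation}

\begin{definition}[The network]
\leavevmode
\begin{enumerate}[(i)]
\item A \emph{node} is a triple $\nu=(m,x,h)$, where $m,x\in M$, $x\nleq m$ and $h$ is a list. We call $m$ its \emph{type}, $x$ its \emph{label} and $h$ its list.
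\item An \emph{arc} is a triple $\tau=(\nu,p,q)$, where $\nu=(m,x,h)$ is a node and $p,q\in M$ satisfy
\[
c:=p\vee q\in M,\qquad x\leq c,\qquad x\neq\rho_m(p,q).
\]
(Here $c\nleq m$ because $x\nleq m$.) We call $c$ the \emph{span} and $c\cdot h$ the list of $\tau$. For each $k\in M$ with $c\nleq k$ we have the node
\[
[\tau,k]:=(k,\ \rho_k(p,q),\ c\cdot h).
\]
The arc $\tau$ \emph{starts} at $\nu$ and \emph{ends} at $[\tau,m]$.
\item There are two kinds of \emph{sources}. For each arc $\tau$ of span $c$ and each $k\in M$ with $c\nleq k$, the pair $(\tau,k)$ is a \emph{source of} $\tau$, located at $[\tau,k]$. In addition, one \emph{initial source} is located at each node. The type of a source is the type of its node.
\end{enumerate}
We write $T$ for the set of arcs and $\Sigma$ for the set of sources.
\end{definition}

\begin{remark}\label{local}
The following facts can be read off from the definition.
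\begin{enumerate}[(a)]
\item The two ends of an arc have the same type.
\item If an arc ends at $\nu$ or has a source at $\nu$, its list is the list of $\nu$.
\item If an arc starts at $\nu$, ends at $\nu$ or has a source at $\nu$, its span is greater than or equal to the label of $\nu$.
\end{enumerate}
There are at most $n^2n!$ nodes and $n^4n!$ arcs, and an arc has at most $n-1$ sources. Hence $|\Sigma|\leq n^5n!$.
\end{remark}

\begin{definition}[The cones]
A \emph{flow} is a pair $(s,t)\in[0,\infty)^\Sigma\times[0,\infty)^T$. Its \emph{excess} at a node $\nu$ is
\[
\ex(\nu):=\sum_{\sigma\text{ located at }\nu}s_\sigma
+\sum_{\tau\text{ ends at }\nu}t_\tau
-\sum_{\tau\text{ starts at }\nu}t_\tau .
\]
Its \emph{trace} is the vector $v\in\R^\Sigma$ given by
\begin{equation}\label{trace}
v_\sigma:=s_\sigma\ \text{ for initial }\sigma,\qquad
v_{(\tau,k)}:=s_{(\tau,k)}-\eps\, t_\tau .
\end{equation}
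For $a\in M$, an \emph{$a$-flow} is a flow whose excess is nowhere negative and is positive only at nodes with label $\leq a$. Let $P(a)\subseteq\R^\Sigma$ be the set of traces of $a$-flows.
\end{definition}

\begin{notation}
Let $e_\sigma$ be the unit vectors of $\R^\Sigma$, and let $u_\tau$ be the sum of the $e_\sigma$ over the sources $\sigma$ of $\tau$. Thus the trace of $(s,t)$ is $s-\eps\sum_\tau t_\tau u_\tau$.
\end{notation}

\begin{proposition}\label{basic}
Each $P(a)$ is a rational polyhedral cone, and $a\leq b$ implies $P(a)\subseteq P(b)$. If $\sigma$ is located at a node with label $x$, then $e_\sigma\in P(x)$.
\end{proposition}

\begin{proof}
The $a$-flows are defined by finitely many homogeneous linear inequalities with rational coefficients, and the trace is a rational linear map. For $a\leq b$ every $a$-flow is a $b$-flow. Finally $(e_\sigma,0)$ is an $x$-flow.
\end{proof}

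\begin{proposition}\label{compare}
Let $a,b\in M$ and let $(s,t)$ be an $a$-flow.
\begin{enumerate}[(i)]
\item We have $s_\sigma=0$ for every source $\sigma$ of type $m\geq a$.
\item If $(s',t')$ is any flow with the same trace, then $t_\tau\leq t'_\tau$ for every arc $\tau$ whose span is not below $a$.
\item If $b\nleq a$, then $P(b)\nsubseteq P(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Remark \ref{local}(a), the sum of the excesses at the nodes of type $m$ equals the sum of the $s_\sigma$ over the sources of type $m$. The labels of these nodes are not below $m$, hence not below $a$. So none of these excesses is positive.

(ii) For such an arc, $(\tau,a)$ is a source of type $a$. By (i) and \eqref{trace},
\[
-\eps t_\tau=s_{(\tau,a)}-\eps t_\tau=s'_{(\tau,a)}-\eps t'_\tau\geq-\eps t'_\tau .
\]

(iii) Let $\sigma$ be the initial source at a node $(a,b,h)$. Then $e_\sigma\in P(b)$, while by (i) the coordinate $\sigma$ vanishes on $P(a)$.
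\end{proof}

\begin{proposition}\label{pointed}
Let the selector be monotone. Then every $v\in P(a)$ satisfies
\begin{equation}\label{l1}
\sum_{\sigma}|v_\sigma|\leq3\sum_\sigma v_\sigma .
\end{equation}
Moreover $P(\bigwedge M)=\{0\}$.
\end{proposition}

\begin{proof}
For a node $\nu=(m,x,h)$ let $r(\nu)\in\{0,\dots,n-1\}$ be the number of elements of $M$ that follow $x$ in the order $\preceq_m$. If $(\nu,p,q)$ is an arc, then $x\prec_m\rho_m(p,q)$. So $r$ drops by at least $1$ along every arc. For an $a$-flow $(s,t)$ with trace $v$ this gives
\begin{equation}\label{length}
0\leq\sum_\nu r(\nu)\ex(\nu)\leq n\sum_\sigma s_\sigma-\sum_\tau t_\tau .
\end{equation}
Each $u_\tau$ has coordinate sum at most $n$. Hence the non-negative vector $\eps\sum_\tau t_\tau u_\tau$ has coordinate sum at most $\eps n^2\sum s_\sigma=\frac12\sum s_\sigma$. Therefore $\sum v_\sigma\geq\frac12\sum s_\sigma$ and $\sum|v_\sigma|\leq\frac32\sum s_\sigma$, which proves \eqref{l1}. For $a=\bigwedge M$ we have $s=0$ by Proposition \ref{compare}(i), and then $t=0$ by \eqref{length}.
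\end{proof}

\section{The main Theorems}\label{sec-main}

\begin{theorem}\label{main}
For a finite lattice $L$ with $n$ elements the following are equivalent.
\begin{enumerate}[(A)]
\item $L$ is join-semidistributive.
\item For some $d<n^5n!$ there is an embedding $L\to\CB(\E^d)$ whose values are rational polytopes and which maps the least element to $\emptyset$.
\item $L$ embeds into $\CB(\E^d)$ for some $d$.
\item $L$ embeds into the lattice of bounded closed convex subsets of some real Banach space.
\end{enumerate}
More generally, every $n$-element configuration in an arbitrary join-semidistributive lattice has a partial embedding with the properties in (B).
\end{theorem}

\begin{theorem}\label{cones}
Every finite lattice embeds into $\PC(\E^d)$ for some $d$, with rational cones as values. More generally, every configuration in an arbitrary lattice has such a partial embedding.
\end{theorem}

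\begin{proof}[Proof of Theorems \ref{main} and \ref{cones}]
One-element configurations are trivial. Let $M$ be a configuration with $n\geq2$ elements, choose a selector and form the cones $P(a)$. The map $a\mapsto P(a)$ is injective by Proposition \ref{compare}(iii). By Lemmas \ref{join} and \ref{meet}, proved in the next two sections, it is a partial embedding into $\PC(\R^\Sigma)$. This is Theorem \ref{cones}.

If $M$ lies in a join-semidistributive lattice, we choose the selector monotone, by Proposition \ref{selector}, and put
\[
\Phi(a):=P(a)\cap H,\qquad H:=\Big\{v\in\R^\Sigma\ \Big|\ \sum_\sigma v_\sigma=1\Big\}.
\]
By \eqref{l1} the set $\Phi(a)$ is bounded, hence a rational polytope, and every non-zero vector of $P(a)$ has a positive multiple in $H$. So $P(a)$ is the cone generated by $\Phi(a)$, and intersections and sums of these cones correspond to intersections and convex hulls of the polytopes. Thus $\Phi$ is a partial embedding, and $\Phi(\bigwedge M)=\emptyset$ by Proposition \ref{pointed}. Omitting one coordinate identifies $H$ with $\E^d$, where $d=|\Sigma|-1<n^5n!$. This proves the last assertion of Theorem \ref{main} and, for $M=L$, the implication (A)$\Rightarrow$(B).

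The implications (B)$\Rightarrow$(C)$\Rightarrow$(D) are obvious, and (D)$\Rightarrow$(A) follows from Proposition \ref{banach}.
\end{proof}

\section{Preservation of joins}\label{sec-join}

\begin{lemma}\label{join}
If $p$, $q$ and $c=p\vee q$ belong to $M$, then $P(c)=P(p)+P(q)$.
\end{lemma}

\begin{proof}
Put $Q:=P(p)+P(q)$. By Proposition \ref{basic} we have $Q\subseteq P(c)$, and
\begin{equation}\label{inQ}
P(\rho_k(p,q))\subseteq Q\qquad\text{for all }k\in M\text{ with }c\nleq k.
\end{equation}
The sources of an arc of the form $\tau=(\nu,p,q)$ are located at nodes with labels $\rho_k(p,q)$. Hence $u_\tau\in Q$ for every such arc.

Let $v$ be the trace of a $c$-flow. By Remark \ref{local}(a) this flow is a sum of $c$-flows, each supported on the sources and arcs of a single type. So we may assume that only one type $m$ occurs.

If $c\leq m$, no node of type $m$ has a label below $c$. Then no excess is positive, the flow is a $p$-flow, and $v\in Q$.

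If $c\nleq m$, put $y:=\rho_m(p,q)$ and let $N$ be the set of nodes with positive excess and label different from $y$. Each $\nu\in N$ has type $m$ and label $\leq c$. Therefore $\tau_\nu:=(\nu,p,q)$ is an arc, and it ends at a node with label $y$. For each $\nu\in N$ increase the flow on $\tau_\nu$ by the original excess $\ex(\nu)$. This makes the excess zero on $N$, may raise it at nodes with label $y$, and leaves it unchanged elsewhere. The new flow is thus a $y$-flow, and its trace $\tilde v$ lies in $Q$ by \eqref{inQ}. Hence
\[
v=\tilde v+\eps\sum_{\nu\in N}\ex(\nu)\,u_{\tau_\nu}\in Q.\qedhere
\]
\end{proof}

\section{Preservation of meets}\label{sec-meet}

\begin{lemma}\label{meet}
For all $a,b\in M$ we have $P(a\wedge b)=P(a)\cap P(b)$.
\end{lemma}

\begin{proof}
Put $w:=a\wedge b$. The inclusion $\subseteq$ follows from Proposition \ref{basic}. Conversely, let $v$ be the trace of an $a$-flow $(s,t)$ and also of a $b$-flow $(s',t')$. We construct a $w$-flow $(s'',t'')$ with trace $v$. The three excesses are denoted by $\ex$, $\ex'$ and $\ex''$.

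\begin{enumerate}[(1)]
\item \emph{Cutting and gluing.} Call a list \emph{red} if it has an entry that is not below $w$ and the first such entry is below $a$. Call it \emph{blue} otherwise. Nodes and arcs get the colour of their list, and sources get the colour of their node. Define
\[
(s'',t''):=\begin{cases}(s',t')&\text{on red sources and arcs,}\\
(s,t)&\text{on blue sources and arcs.}\end{cases}
\]
By Remark \ref{local}(b) an arc has the same colour as its sources. So each coordinate in \eqref{trace} is computed from just one of the two given flows, and $(s'',t'')$ has trace $v$.

\item \emph{Comparison on the arcs.} Let $\tau$ be an arc of span $c$. We claim that
\begin{align}
c\nleq a\quad&\Longrightarrow\quad t''_\tau=t_\tau\leq t'_\tau,\label{nota}\\
c\nleq b\quad&\Longrightarrow\quad t''_\tau=t'_\tau\leq t_\tau.\label{notb}
\end{align}
Both inequalities are instances of Proposition \ref{compare}(ii). In both cases $c\nleq w$, and $c$ is the first entry of the list of $\tau$, so $\tau$ is red exactly if $c\leq a$. This gives the equality in \eqref{nota}, and also that in \eqref{notb} when $c\leq a$. If $c$ is below neither $a$ nor $b$, the two inequalities yield $t_\tau=t'_\tau$, and \eqref{notb} holds again.

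\item \emph{The excess is nowhere negative.} Let $\nu$ be a red node. The sources at $\nu$ are red, and so are the arcs ending at $\nu$, by Remark \ref{local}(b). They contribute equally to $\ex''(\nu)$ and $\ex'(\nu)$.

Let $\tau$ be an arc of span $c$ starting at $\nu$. If $c\leq w$, then moving $c$ to the front of a list does not change the first entry that is not below $w$. So $\tau$ is red and $t''_\tau=t'_\tau$. If $c\nleq w$, then \eqref{nota} or \eqref{notb} applies and $t''_\tau=\min(t_\tau,t'_\tau)$. In either case $t''_\tau\leq t'_\tau$. Hence $\ex''(\nu)\geq\ex'(\nu)\geq0$.

For a blue node the same argument, with $(s,t)$ in place of $(s',t')$, gives $\ex''(\nu)\geq\ex(\nu)\geq0$.

\item \emph{The excess is positive only at labels below $w$.} Let $\nu$ have label $x\nleq w$. Then $x\nleq a$ or $x\nleq b$. Suppose that $x\nleq a$. By Remark \ref{local}(c), \eqref{nota} applies to every arc that starts at $\nu$, ends at $\nu$ or has a source at $\nu$. So $t''=t$ on all these arcs. Since the traces agree, \eqref{trace} shows that $s''=s$ on all sources at $\nu$. Therefore $\ex''(\nu)=\ex(\nu)$, which is not positive because $(s,t)$ is an $a$-flow. If $x\nleq b$, then \eqref{notb} gives in the same way $\ex''(\nu)=\ex'(\nu)$, which is not positive either.
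\end{enumerate}
Thus $(s'',t'')$ is a $w$-flow and $v\in P(w)$.
\end{proof}

\begin{remark}
In Theorem \ref{cones} one can achieve $d\leq n^5$ for $n$ elements. To this end, omit the lists from all definitions and allow an $a$-flow to have negative excesses. Propositions \ref{basic} and \ref{compare} and Lemma \ref{join} keep their proofs. In Lemma \ref{meet} take $s'':=\min(s,s')$ and $t'':=\min(t,t')$ coordinatewise. This flow has trace $v$ by \eqref{trace}, and it satisfies \eqref{nota} and \eqref{notb} by Proposition \ref{compare}(ii). Step (4) is unchanged, and step (3) is no longer needed.
\end{remark}

\section{Applications}\label{appl}

\begin{definition}
A \emph{universal law} is a sentence $\forall x_1\dots\forall x_l\,\psi$, where $\psi$ is a Boolean combination of equations between lattice terms in $x_1,\dots,x_l$.
\end{definition}

\begin{theorem}\label{laws}
\leavevmode
\begin{enumerate}[(i)]
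\item A universal law holds in $\CB(\E^d)$ for every $d$ if and only if it holds in every join-semidistributive lattice.
\item A universal law holds in the lattice of all convex subsets of $\E^d$ for every $d$ if and only if it holds in every lattice. The same is true for the lattices of closed convex sets and of closed convex cones.
\end{enumerate}
\end{theorem}

\begin{proof}
The `if' parts are clear. Suppose that $\psi(a_1,\dots,a_l)$ fails in a lattice $L$. Let $M$ be the closure under $\wedge$ of the set of values at $a_1,\dots,a_l$ of the variables and of all subterms occurring in $\psi$. Let $\Phi$ be a partial embedding of $M$. By induction, $\Phi$ maps the value of each subterm at $a_1,\dots,a_l$ to its value at $\Phi(a_1),\dots,\Phi(a_l)$. As $\Phi$ is injective, $\psi(\Phi(a_1),\dots,\Phi(a_l))$ fails. Now (i) follows from Theorem \ref{main}. Part (ii) follows from Theorem \ref{cones}, since $\PC(\E^d)$ is a sublattice of each of the three lattices.
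\end{proof}

\begin{notation}
Let $\mathcal F_\infty(\E^d)$ consist of the lower semi-continuous convex functions $\E^d\to(-\infty,\infty]$ and the constant $-\infty$, ordered pointwise. The join of two functions is their maximum, and their meet is the supremum of their common affine minorants. The real-valued functions and the constant $-\infty$ form a sublattice $\mathcal F(\E^d)$.
\end{notation}

\begin{theorem}
Every finite lattice embeds into some $\mathcal F_\infty(\E^d)$. It embeds into some $\mathcal F(\E^d)$ if and only if it is join-semidistributive.
\end{theorem}

\begin{proof}
The affine minorants of the support function $h_C$ of a closed convex set $C$ are the functions $\langle y,\cdot\rangle+\beta$ with $y\in C$ and $\beta\leq0$. Hence $C\mapsto h_C$ is injective and preserves meets. It also preserves joins, so it embeds $\PC(\E^d)$ into $\mathcal F_\infty(\E^d)$ and $\CB(\E^d)$ into $\mathcal F(\E^d)$. By Theorems \ref{main} and \ref{cones} it remains to verify \eqref{SD} in $\mathcal F(\E^d)$.

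Let $f\vee g=f\vee g'$ and $g(x)>f(x)$. By continuity $g=g'$ near $x$. An affine function supporting $g$ at $x$ is therefore a minorant of $g'$ as well, so $(g\wedge g')(x)=g(x)$. Thus $f\vee(g\wedge g')=f\vee g$.
\end{proof}

\begin{corollary}
Every finite join-semidistributive lattice has an embedding, preserving the least and the greatest element, into the lattice of relatively convex subsets of a finite set $\Omega\subset\Q^d$.
\end{corollary}

\begin{proof}
Take $\Phi$ as in Theorem \ref{main}(B) and let $\Omega$ consist of the vertices of all $\Phi(a)$. Since $\conv(\Phi(a)\cap\Omega)=\Phi(a)$, the map $a\mapsto\Phi(a)\cap\Omega$ is as required.
\end{proof}

Without the condition on the least element, this is the consequence of \cite{AGT} and \cite{KNO} mentioned in the introduction.

\appendix

\section{Bounded sets in Banach spaces}

\begin{remark}
Problem 4 of \cite{WS} asks whether every lattice embeds into the lattice of bounded closed convex subsets of a real Banach space, the join being the closed convex hull of the union. Although such sets need not have extreme points, the answer is no. The proof uses completeness in the manner of Bishop and Phelps \cite{BP}.
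\end{remark}

\begin{proposition}\label{banach}
The lattice of bounded closed convex subsets of a real Banach space is join-semidistributive.
\end{proposition}

\begin{proof}
Let $A\vee B=A\vee C=:K$ and $D:=A\vee(B\cap C)$, and suppose that there is a point $v_0\in B\setminus D$. Then $A$ and $C$ are not empty. Choose an affine $1$-Lipschitz function $f$ with $f\leq0$ on $D$ and $f(v_0)=2\delta>0$, and put $\eta_i:=2^{-i-1}\delta$. For $i=0,1,\dots$ we can choose $a_i\in A$, $\lambda_i\in[0,1]$ and a point $v_{i+1}$, lying in $C$ for even $i$ and in $B$ for odd $i$, such that
\[
\|v_i-(1-\lambda_i)v_{i+1}-\lambda_ia_i\|\leq\eta_i .
\]
Then $f(v_i)-\eta_i\leq(1-\lambda_i)f(v_{i+1})$. Since $\sum\eta_i=\delta$, induction gives $f(v_{i+1})\geq f(v_i)-\eta_i>\delta$. Consequently
\[
\delta\lambda_i\leq\lambda_if(v_{i+1})\leq f(v_{i+1})-f(v_i)+\eta_i .
\]
As $f$ is bounded on $K$, we obtain $\sum\lambda_i<\infty$. Now $\|v_i-v_{i+1}\|\leq\eta_i+\lambda_i\diam K$, so the $v_i$ converge. Their limit $v$ lies in $B\cap C\subseteq D$ and satisfies $f(v)\geq\delta$, a contradiction.
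\end{proof}

\section{Limits of the main Theorems}

\begin{remark}
Problem 3 of \cite{WS} asks whether every join-semidistributive lattice, finite or not, embeds into the lattice of compact convex subsets of a Hausdorff locally convex space. There are known infinitary obstructions to embeddings into complete join-semidistributive lattices, see \cite{AGT} and \cite{We}. We give a planar example of this kind.
\end{remark}

\begin{proposition}
Let $\mathbb F$ be an ordered field with an element $\omega$ larger than every integer. The lattice of convex hulls of finite subsets of $\mathbb F^2$ is join-semidistributive, but has no embedding into the lattice of compact convex subsets of a Hausdorff locally convex space.
\end{proposition}

\begin{proof}
Both lattices satisfy \eqref{SD} by the extreme point argument of the introduction, in the second case with the Krein--Milman theorem. Let
\[
A:=[-3,3]\times\{0\},\qquad B_\pm:=\{\pm1\}\times[0,\omega],\qquad X_i:=\{((-1)^i,2^i)\}\quad(i\geq0).
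\]
The point of $X_i$ is the midpoint of $(3(-1)^i,0)$ and the point of $X_{i+1}$, so $X_i\subseteq A\vee X_{i+1}$. Suppose that $\Phi$ is an embedding. Let $C_+$ and $C_-$ be the closed convex hulls of the unions of the $\Phi(X_i)$ over even and over odd $i$. Then $C_\pm\subseteq\Phi(B_\pm)$ are compact, and $\Phi(A)\vee C_+=\Phi(A)\vee C_-$. By \eqref{SD},
\[
\Phi(X_0)\subseteq\Phi(A)\vee(C_+\cap C_-)\subseteq\Phi(A)\vee\Phi(\emptyset)=\Phi(A).
\]
This contradicts $X_0\nsubseteq A$.
\end{proof}

\begin{remark}
Problem 2 of \cite{WS} asks whether every finite lattice embeds into the lattice $\overline{\mathbf K}(\Q^d)$ of bounded sets that are finite intersections of open or closed half-spaces of $\Q^d$, for some $d$. Without the word `bounded' the answer is yes, by Theorem \ref{cones}. As posed, the answer is no. We use only that the join of two members lies in every member containing both.
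\end{remark}

\begin{proposition}
Let $M_3$ be the five-element lattice with three atoms. The lattice obtained from $M_3$ by adding a new least element embeds into no $\overline{\mathbf K}(\Q^d)$.
\end{proposition}

\begin{proof}
An embedding would give members $A_1,A_2,A_3$, each contained in the join of the other two, whose pairwise intersections all equal a non-empty set $O\neq A_3$. The closure of a non-empty member is the polytope obtained by relaxing its strict inequalities. Hence the $\overline{A_i}$ have pairwise intersections $\overline O$, and their pairwise joins coincide. By \eqref{SD} they are all the same polytope $Q$.

The members with closure $Q$ are exactly the sets obtained from $Q$ by deleting finitely many proper faces. As intersections of faces are faces, $A_1\cup A_2$ is a member. So $A_3\subseteq A_1\cup A_2$, and therefore $A_3=O$, a contradiction.
\end{proof}

\begin{remark}
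Finally, the bodies in Theorem \ref{main} cannot in general be given a common interior point. For a join-irreducible element $k$ of a finite lattice let $k_*$ be its lower cover. For distinct join-irreducible $j,k$ write $j\mathrel{D}k$ if $j\leq k\vee x$ and $j\nleq k_*\vee x$ for some $x$. The lattice is lower bounded exactly if $D$ has no cycle \cite{FJN}. We do not know whether the converse of the following proposition holds.
\end{remark}

\begin{proposition}
If a finite lattice $L$ has an embedding $\Phi$ into $\CB(\E^d)$ all of whose values contain $0$ in their interior, then $L$ and its dual are lower bounded.
\end{proposition}

\begin{proof}
Let $g_a$ be the gauge function of $\Phi(a)$. For join-irreducible $j$ let $\delta(j)>1$ be the maximum of $g_{j_*}$ on $\Phi(j)$. Let $j\mathrel{D}k$, with $x$ as above, and choose $v\in\Phi(j)$ with $g_{j_*}(v)=\delta(j)$. From $j\wedge(k_*\vee x)\leq j_*$ we get $\max(g_j,g_{k_*\vee x})\geq g_{j_*}$, and hence $g_{k_*\vee x}(v)\geq\delta(j)$.

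Write $v=\lambda v'+(1-\lambda)v''$ with $v'\in\Phi(k)$, $v''\in\Phi(x)$ and $\lambda\in[0,1]$. Since $j\nleq k$, we have $\Phi(j)\cap\Phi(k)\subseteq\Phi(j_*)$, so $\lambda<1$. Thus
\[
\delta(j)\leq g_{k_*\vee x}(v)\leq\lambda\delta(k)+1-\lambda<\delta(k),
\]
and $D$ has no cycle. The polar bodies give the assertion for the dual lattice.
\end{proof}

\end{document}
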